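\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{Defi}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}

\title{\large\bf On the measure of maximal entropy for geodesic flows on rank $1$ manifolds without focal points: a proof by counting}
\author{Claude}
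\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we give a short proof of a theorem of Liu, Wang and Wu: the geodesic flow of a closed rank $1$ manifold without focal points has exactly one measure of maximal entropy, and its singular set has strictly smaller entropy. Uniqueness and the entropy gap both come from one application of the pigeonhole principle in the fundamental group. The geometry is derived from the flat strip theorem. The ideal boundary, Patterson--Sullivan measures, Gibbs estimates and invariant foliations are not used.
\end{abstract}

\section{Introduction and main result}\label{intro}

This article concerns measures of maximal entropy for geodesic flows that are only partly hyperbolic in their behaviour. The usual way to prove uniqueness is to construct one good measure and to compare all others with it. We compare two arbitrary maximizing measures directly, which removes most of the work.

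Throughout, $(M,g)$ is a closed connected $C^\infty$ Riemannian manifold of dimension at least $2$, with universal cover $X$ and deck group $\Gamma$. For a unit vector $v$ in $SM$ or $SX$, we write $\pi v$ for its footpoint, $\gamma_v$ for the geodesic with $\gamma_v'(0)=v$, and $\phi^tv=\gamma_v'(t)$ for the geodesic flow. The entropy $h_\mu(\phi)$ of an invariant probability measure $\mu$ on $SM$ is that of the map $\phi^1$. Its supremum over $\mu$ is the topological entropy $h=\htop(g)$, and a measure attaining the supremum is a \emph{measure of maximal entropy}.

\begin{Defi}
The manifold $M$ has \emph{no focal points} if $\frac{d}{dt}\|J(t)\|^2>0$ for all $t>0$ whenever $J$ is a nonzero Jacobi field with $J(0)=0$.
\end{Defi}

\begin{Defi}
A unit vector $v$ is \emph{singular} if $\gamma_v$ carries a nonzero parallel perpendicular Jacobi field, and \emph{regular} otherwise. The two sets of vectors are denoted by $\sing$ and $\reg$. The manifold has \emph{rank $1$} if $\reg\neq\emptyset$.
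\end{Defi}

Both sets are invariant under the flow and under $v\mapsto-v$. The set $\sing$ is closed, because a limit of parallel perpendicular Jacobi fields of length $1$ is another such field.

In negative curvature, the measure of maximal entropy and its uniqueness go back to Margulis and Bowen (cf.~\cite{Ma,Bo1}). Knieper \cite{Kn1} treated rank $1$ manifolds of nonpositive curvature, and Gelfert and Ruggiero \cite{GR} treated surfaces without focal points. The general case is the main theorem of Liu, Wang and Wu \cite[Theorem A]{LWW}, and it is the result proved here.

\begin{TheoremA}
Let $(M,g)$ have rank $1$ and no focal points. Then
\begin{enumerate}
\item[(1)] the geodesic flow on $SM$ has exactly one measure of maximal entropy;
\item[(2)] $\htop(\phi|_{\sing})<\htop(g)$.
\end{enumerate}
\end{TheoremA}

\begin{remark}
We know of two earlier proofs in this generality. The one in \cite{LWW} follows Knieper. It develops the geometry of the ideal boundary, constructs a Patterson--Sullivan density and proves a shadow lemma. It then shows by the Hopf argument that the resulting invariant measure is ergodic, and uses entropy-expansiveness to exclude measures singular to it. The proof of Chen, Kao and Park \cite{CKP}, which also covers H\"older potentials, follows Burns, Climenhaga, Fisher and Thompson \cite{BCFT}. It obtains specification for uniformly regular orbit segments from a local product structure, proves the entropy gap by a separate argument, and applies the criterion of Climenhaga and Thompson \cite{CT}. For uniqueness in neighbouring settings, see \cite{CKW,Ri,Kn2,LL}.
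\end{remark}

Our proof has three steps. First, any two elements of $\Gamma$ can be glued so that the resulting geodesic passes, at the junction, through a fixed compact subset of $\reg$ (Proposition \ref{glue}). Hence an annulus of radius $t$ contains $O(e^{ht})$ orbit points. Second, for any measure of maximal entropy, the geodesics issuing from a set of measure $\frac12$ reach a definite proportion of these points (Lemma \ref{lower}). Third, we glue segments typical for one such measure to segments typical for another, keeping the total length fixed and moving the junction. Each position of the junction fills a definite proportion of one annulus, so two positions produce the same group element. In the limit, a typical geodesic of the first measure is regular and is asymptotic to a typical geodesic of the second (Proposition \ref{key}). Regularity gives (2), and the asymptotic relation gives (1).

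Moving the junction is an idea of Pavlov \cite{Pa}, who used it for expansive systems with a weak form of specification. The gluing statement and its use in bounding orbit growth are modelled on Yang's extension lemma for groups with a contracting element \cite{Ya}. Gluing geodesics at a large scale also appears in the work of Climenhaga, Knieper and War \cite{CKW}. What we add is a direct proof of gluing without focal points, and the observation that a regular vector at the junction lets Pavlov's count work at one large scale, without expansivity, and yield the entropy gap as well.

We use no result of \cite{LWW}. Apart from textbook Riemannian geometry and ergodic theory (cf.~\cite{Wa}), we quote only the flat strip theorem and Manning's inequality, stated as Theorems \ref{strip} and \ref{manning}. The argument does not give the boundary description of the measure that is obtained in \cite{LWW}.

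The paper is arranged as follows. Section \ref{geometric} contains the geometry, Section \ref{growth} the two counting estimates, and Section \ref{maximal} the proof of Theorem A.

\section{Geometric properties of the universal cover}\label{geometric}

In this section we prove the gluing property. From now on $M$ has rank $1$ and no focal points. Every exponential map of $X$ is then a diffeomorphism, so two points $x,y\in X$ are joined by a unique geodesic segment $[x,y]$. It is minimizing and depends continuously on $(x,y)$, and we orient it from $x$ to $y$. On $SM$ and $SX$ we use the metric
\[
d_1(v,w)=\max_{0\le t\le1}d(\gamma_v(t),\gamma_w(t)),
\]
which induces the usual topology.

Two vectors $u,w\in SX$ are \emph{asymptotic} if $d(\gamma_u(t),\gamma_w(t))$ is bounded for $t\ge0$. A vector $u\in SX$, or its projection to $SM$, is \emph{recurrent} if $\alpha_n\phi^{t_n}u\to u$ for some $\alpha_n\in\Gamma$ and $t_n\uparrow\infty$. Recurrent vectors are dense, by Poincar\'e recurrence for the Liouville measure.

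\begin{theorem}[Flat strip theorem, cf.~O'Sullivan \cite{Os}, Eschenburg \cite{Es}]\label{strip}
Two geodesics of $X$ which have different images and stay at bounded distance for all time bound a flat totally geodesic strip.
\end{theorem}

Such a strip gives a parallel perpendicular Jacobi field along its edges. We use only the following consequence:
\begin{equation}\label{rigid}
v\in\reg,\quad \sup_{t\in\R}d(\gamma_v(t),\gamma_w(t))<\infty
\quad\Longrightarrow\quad w=\phi^\tau v\ \text{ for some }\tau\in\R.
\end{equation}

For $x\in X$, let $P_x:X\to X$ move each point $q$ towards $x$ along $[q,x]$ by the distance $\min\{1,d(q,x)\}$. The next lemma is standard (for the second part, cf.~\cite{Ka}).

\begin{lemma}\label{radial}
\begin{enumerate}
\item[(1)] The map $P_x$ is $1$-Lipschitz.
\item[(2)] If $c_1,c_2:[a,b]\to X$ are geodesics, of any constant speeds, then
\[
d(c_1(t),c_2(t))\le d(c_1(a),c_2(a))+d(c_1(b),c_2(b)),\qquad a\le t\le b.
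\]
\end{enumerate}
\end{lemma}

\begin{proof}
In polar coordinates about $x$ the metric is $dr^2+g_r$, and the metrics $g_r$ on $S_xX$ increase with $r$ since there are no focal points. So if $\rho$ is $1$-Lipschitz and $0\le\rho(r)\le r$, the map $(r,u)\mapsto(\rho(r),u)$ does not increase the length of curves. The choice $\rho(r)=\max\{r-1,0\}$ gives (1). The choice $\rho(r)=\lambda r$ with $0\le\lambda\le1$ gives (2) when $c_1$ and $c_2$ agree at $a$ or at $b$. In general, compare both with the geodesic from $c_1(a)$ to $c_2(b)$.
\end{proof}

The following lemma and its argument are due to Knieper \cite{Kn1}; see also \cite{LWW}.

\begin{lemma}\label{converge}
If $u\in SX$ is regular and recurrent and $w$ is asymptotic to $u$, then there is $\tau\in\R$ such that $d_1(\phi^{t+\tau}u,\phi^tw)\to0$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Let $\alpha_n\phi^{t_n}u\to u$. Along a subsequence, $\alpha_n\phi^{t_n}w$ converges to a vector whose geodesic stays at bounded distance from $\gamma_u$ for all time. By \eqref{rigid} this vector is $\phi^\tau u$ for some $\tau$. Thus $d(\gamma_u(t+\tau),\gamma_w(t))$ tends to $0$ along the times $t_n$. By Lemma \ref{radial}(2) on the intervals $[t_n,t_{n+1}]$, it tends to $0$ as $t\to+\infty$.
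\end{proof}

Fix a regular vector $v_0\in SX$ and a compact neighborhood $K_0\subset\reg$ of $v_0$ in $SX$. Put $o=\pi v_0$. For $v\in S_oX$ and $0<\epsilon<1$, consider the truncated cone
\[
TC(v,\epsilon)=\{\gamma_w(t)\mid w\in S_oX,\ \measuredangle(v,w)<\epsilon,\ t>1/\epsilon\}.
\]
We need two facts about these cones. The first is Ballmann's \cite{Ba} in nonpositive curvature; versions without focal points are in \cite{Wat,LWW}.

\begin{lemma}\label{cones}
There is $\epsilon>0$ such that $[x,y]$ has a unit tangent vector in $K_0$ for every pair $(x,y)$ in $\Omega_\epsilon:=TC(-v_0,\epsilon)\times TC(v_0,\epsilon)$.
\end{lemma}

\begin{proof}
Suppose that $\epsilon_n\to0$, $(x_n,y_n)\in\Omega_{\epsilon_n}$ and $d(o,[x_n,y_n])\le1$. Let $z_n$ be the unit tangent vector of $[x_n,y_n]$ at a point nearest to $o$. We claim that $z_n\to v_0$.

Let $z$ be a limit point of $(z_n)$. Parametrize both $[\pi z_n,y_n]$ and $[o,y_n]$ on $[0,d(o,y_n)]$. Their speeds tend to $1$, and by Lemma \ref{radial}(2) they stay within distance $1$ of each other. Hence $d(\gamma_z(t),\gamma_{v_0}(t))\le1$ for $t\ge0$. The points $x_n$ give the same bound for $t\le0$. By \eqref{rigid}, $z=\phi^\tau v_0$, and $\tau=0$ because $\pi z$ is a point of $\gamma_z$ nearest to $o$. This proves the claim.

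By the claim, for small $\epsilon$ the continuous function $d(o,[x,y])$ omits the value $1$ on the connected set $\Omega_\epsilon$. It takes the value $0$ there, so it is less than $1$ on all of $\Omega_\epsilon$. A second application of the claim proves the lemma.
\end{proof}

The second fact takes the place of the minimality of $\Gamma$ on the ideal boundary. The reason behind it is that, as we travel along a recurrent regular geodesic, a distant point at which we are not aiming ends up almost directly behind us.

\begin{lemma}\label{cover}
For $v=\pm v_0$ and $0<\epsilon<1$, finitely many $\Gamma$-translates of $TC(v,\epsilon)$ cover $X$.
\end{lemma}

\begin{proof}
It suffices to cover the complement of a bounded set, since a bounded set is disjoint from one of its translates. Suppose that this is impossible. Enumerating $\Gamma$, we find points $x_k$ with $d(o,x_k)\to\infty$ such that
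\begin{equation}\label{avoid}
\text{for each }\alpha\in\Gamma,\qquad \alpha x_k\notin TC(v,\epsilon)\ \text{ for all large }k.
\end{equation}
By Lemma \ref{radial}(1) and the Arzel\`a--Ascoli theorem, we may assume that $P_{x_k}$ converges pointwise to a $1$-Lipschitz map $P$. It satisfies $d(q,Pq)=1$ for all $q$.

Choose $\delta>0$ so that every $u\in S_oX$ with $d(\gamma_u(1),\gamma_v(1))<2\delta$ satisfies $\measuredangle(u,v)<\epsilon$. The condition $\gamma_w(1)\ne P(\pi w)$ on $w\in SX$ is open. It is also dense, because it excludes one vector from each fibre and $\dim X\ge2$. So it holds for some regular recurrent $w$ with $d_1(-w,v)<\delta$. Put $\gamma=\gamma_w$ and $c=P\circ\gamma$. The curve $c$ is $1$-Lipschitz and $d(c(t),\gamma(t))=1$, so the function
\[
\psi(t)=d(\gamma(-1),c(t))-t,\qquad t\ge0,
\]
is nonincreasing and nonnegative. Moreover $\psi(0)<2$, since $c(0)\neq\gamma(1)$. Hence $\psi$ has a limit at $+\infty$, and this limit is less than $2$.

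Let $\alpha_n\phi^{t_n}w\to w$. Along a subsequence, the curves $t\mapsto\alpha_nc(t_n+t)$ converge to a $1$-Lipschitz curve $c_\infty:\R\to X$ with $d(c_\infty(t),\gamma(t))=1$. For $s<t$, the triangle inequality gives
\[
d(c(t_n+s),c(t_n+t))\ge t-s+\psi(t_n+t)-\psi(t_n+s)\longrightarrow t-s .
\]
So $c_\infty$ is a unit speed geodesic, and \eqref{rigid} yields $c_\infty(t)=\gamma(t\pm1)$. The plus sign would give $d(c(t_n),\gamma(t_n+1))\to0$ and hence $\psi(t_n)\to2$, which is false.

Therefore the $1$-Lipschitz maps $\alpha_nP\alpha_n^{-1}$ send the points $\alpha_n\gamma(t_n)$, which tend to $\gamma(0)$, to points which tend to $\gamma(-1)$. We have $d(o,\gamma(0))<\delta$ and $d(\gamma(-1),\gamma_v(1))<\delta$. So for some fixed $n$, the point
\[
\alpha_nP\alpha_n^{-1}(o)=\lim_{k\to\infty}P_{\alpha_nx_k}(o)
\]
is at distance less than $2\delta$ from $\gamma_v(1)$. By the choice of $\delta$, we get $\alpha_nx_k\in TC(v,\epsilon)$ for all large $k$. This contradicts \eqref{avoid}.
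\end{proof}

\begin{proposition}[Gluing]\label{glue}
There are a finite set $F\subset\Gamma$ and a compact set $K\subset SX$ of regular vectors with the following property. For all $x,y\in X$ there is $f\in F$ such that $[x,fy]$ has a unit tangent vector in $K$.
\end{proposition}

\begin{proof}
Take $\epsilon$ from Lemma \ref{cones}. By Lemma \ref{cover} there is a finite set $E\subset\Gamma$ such that any $x,y$ can be written as $x=e_1x'$ and $y=e_2y'$, with $e_1,e_2\in E$ and $(x',y')\in\Omega_\epsilon$. Then $[x,e_1e_2^{-1}y]=e_1[x',y']$ has a unit tangent vector in $e_1K_0$. Put $F=EE^{-1}$ and $K=EK_0$.
\end{proof}

\section{Exponential growth of orbits and entropy}\label{growth}

In this section we bound from above the number of orbit points in an annulus, and from below the number that a measure of maximal entropy must use. Write
\[
|\alpha|=d(o,\alpha o),\qquad V(t)=\#\{\alpha\in\Gamma\mid |\alpha|\le t\},\qquad
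\Gamma(t,r)=\{\alpha\in\Gamma\mid t-r\le|\alpha|\le t+r\}.
\]

\subsection{An upper bound for annuli}

\begin{theorem}[cf.~Manning \cite{Man}]\label{manning}
For every closed Riemannian manifold, the exponential growth rate of the volume of balls in the universal cover is at most the topological entropy of the geodesic flow.
\end{theorem}

The points of $\Gamma o$ are the centres of disjoint congruent balls, so $\limsup_{t\to\infty}\frac1t\log V(t)\le h$.

For each pair $\alpha,\beta\in\Gamma$, choose $f\in F$ as in Proposition \ref{glue} for $x=\alpha^{-1}o$ and $y=\beta o$, and define
\[
\alpha*\beta=\alpha f\beta .
\]
Fix $R$ such that $Fo$ and $\pi K$ lie within distance $R$ of $o$. Let $\sigma:\R\to X$ be the unit speed geodesic with $\sigma(0)=o$ that extends $[o,(\alpha*\beta)o]=\alpha[x,fy]$. Then there is $s\in[0,|\alpha*\beta|]$ with
\begin{equation}\label{junction}
\sigma'(s)\in\alpha K,\qquad\text{and hence}\qquad d(\sigma(s),\alpha o)\le R,\qquad \bigl|s-|\alpha|\bigr|\le R.
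\end{equation}
Since $\sigma(s)$ is also within $2R$ of $\alpha fo$, we have
\begin{equation}\label{additive}
\bigl||\alpha*\beta|-|\alpha|-|\beta|\bigr|\le3R.
\end{equation}

\begin{lemma}\label{upper}
For each $r>0$ there are constants $m(r)$ and $C(r)$ such that, for all $t\ge0$,
\begin{enumerate}
\item[(1)] the map $(\alpha,\beta)\mapsto\alpha*\beta$ is at most $m(r)$-to-one on $\Gamma(t,r)\times\Gamma$;
\item[(2)] $\#\Gamma(t,r)\le C(r)e^{ht}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $\alpha*\beta$ determines $\sigma$, and $d(\alpha o,\sigma(t))\le2R+r$ by \eqref{junction}. This leaves at most $V(4R+2r)$ choices for $\alpha$. There are at most $\#F$ choices for $f$, and then $\beta$ is determined. This proves (1).

Put $\ell=t+r+R$. By (1), $\#\Gamma(t,r)\cdot V(s)\le m(r)V(s+\ell)$ for all $s\ge0$. Iteration gives $(\#\Gamma(t,r)/m(r))^k\le V(k\ell)$. Taking $k$-th roots and letting $k\to\infty$, we obtain $\#\Gamma(t,r)\le m(r)e^{h\ell}$.
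\end{proof}

\subsection{A lower bound for sets of large measure}

Let $\cF\subset X$ be a bounded Borel set which meets each $\Gamma$-orbit exactly once, and suppose that it lies within distance $D$ of $o$. For $v\in SM$, let $\tilde v$ be the lift with footpoint in $\cF$. For each integer $n\ge1$, define $a_n(v)\in\Gamma$ by
\[
\gamma_{\tilde v}(n)\in a_n(v)\cF .
\]
Then $a_n(v)\in\Gamma(n,2D)$ and $a_{n+k}(v)=a_n(v)\,a_k(\phi^nv)$. Let $\cQ_n$ be the finite partition of $SM$ into the level sets of $a_n$. These partitions compute the entropy (compare Kaimanovich \cite{Kai} in negative curvature).

\begin{lemma}\label{entropy}
For every invariant probability measure $\mu$, we have $h_\mu(\phi)=\inf_n\frac1nH_\mu(\cQ_n)$.
\end{lemma}

\begin{proof}
The partition $\cQ_{n+k}$ is coarser than $\cQ_n\vee\phi^{-n}\cQ_k$. So $H_\mu(\cQ_n)$ is subadditive, the infimum is a limit, and it is at most $h_\mu(\phi^1,\cQ_1)\le h_\mu(\phi)$.

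Conversely, let $\cA$ be a finite Borel partition and let $\eta>0$. There is $\delta>0$ such that $H_\mu(\cA\mid\cB)<\eta$ for every finite Borel partition $\cB$ into sets of diameter at most $\delta$. Indeed, choose a compact subset of each atom of $\cA$ so that the complement $Z$ of their union has small measure, and take $\delta$ less than their mutual distances. Then $\cB$ determines $\cA$ outside $Z$, so $H_\mu(\cA\mid\cB)\le H_\mu(\{Z,Z^c\})+\mu(Z)\log\#\cA$.

Cut $\cF$ into finitely many Borel pieces, say $k$, of diameter at most $\delta/2$. Refine $\cQ_n$ to a partition $\cB_n$ by recording which pieces contain $\gamma_{\tilde v}(0)$ and $a_n(v)^{-1}\gamma_{\tilde v}(n)$. By Lemma \ref{radial}(2), the atoms of $\phi^i\cB_n$ have diameter at most $\delta$ for $0\le i<n$. Hence
\[
H_\mu\Bigl(\bigvee_{i=0}^{n-1}\phi^{-i}\cA\Bigr)\le H_\mu(\cB_n)+\sum_{i=0}^{n-1}H_\mu(\cA\mid\phi^i\cB_n)\le H_\mu(\cQ_n)+2\log k+n\eta .
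\]
Divide by $n$, let $n\to\infty$ and then $\eta\to0$, and take the supremum over $\cA$.
\end{proof}

The next fact is usually deduced from entropy-expansiveness (cf.~\cite{LW}).

\begin{corollary}\label{usc}
The function $\mu\mapsto h_\mu(\phi)$ is upper semi-continuous. In particular, a measure of maximal entropy exists.
\end{corollary}

\begin{proof}
Let $\mu_j\to\mu$. Cover $M$ by finitely many small balls with $\pi_*\mu$-null boundaries, make them disjoint, and lift each piece to $X$. For the resulting set $\cF$, the atoms of $\cQ_n$ have $\mu$-null boundaries. So for every $n$,
\[
\limsup_j h_{\mu_j}(\phi)\le\lim_j\tfrac1nH_{\mu_j}(\cQ_n)=\tfrac1nH_\mu(\cQ_n).
\]
Now take the infimum over $n$. Existence follows because the set of invariant probability measures is compact.
\end{proof}

From now on $\cF$ and $D$ are fixed. The following estimate is a standard step in Bowen's approach (cf.~\cite{Bo2,CT,Pa}).

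\begin{lemma}\label{lower}
There is $\kappa>0$ such that $\#a_n(A)\ge\kappa e^{hn}$ for every $n\ge1$, every measure of maximal entropy $\mu$, and every Borel set $A\subset SM$ with $\mu(A)\ge\frac12$.
\end{lemma}

\begin{proof}
Put $C=C(2D)$. The map $a_n$ takes at most $Ce^{hn}$ values, so $\#a_n(A)=\theta Ce^{hn}$ with $0<\theta\le1$. Using Lemma \ref{entropy} and conditioning on $\{A,A^c\}$, we get
\[
hn\le H_\mu(\cQ_n)\le\log2+\mu(A)\log(\theta Ce^{hn})+\mu(A^c)\log(Ce^{hn})\le hn+\log(2C)+\tfrac12\log\theta .
\]
Thus $\theta\ge(2C)^{-2}$, and we may take $\kappa=1/(4C)$.
\end{proof}

\section{Uniqueness of the measure of maximal entropy and the entropy gap}\label{maximal}

In this section we derive both parts of Theorem A from one proposition. Fix an integer $N$ with
\begin{equation}\label{N}
N\,\frac{\kappa^2}{m(2D)}>C(4D+3R).
\end{equation}
For $A\subset SM$, let $\widetilde A$ be its full preimage in $SX$.

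\begin{proposition}\label{key}
Let $\mu$ and $\nu$ be measures of maximal entropy, possibly equal. Let $A,B\subset SM$ be compact sets with $\mu(A)\ge1-\frac1{2N}$ and $\nu(B)\ge\frac12$. Then some regular vector $u\in\widetilde A$ is asymptotic to some vector $w\in\widetilde B$.
\end{proposition}

\begin{proof}
Let $L\ge1$ be an integer and put $T=(N+1)L$. The set $A_L=\bigcap_{i=1}^N\phi^{-iL}A$ satisfies $\mu(A_L)\ge\frac12$. For $1\le i\le N$, let
\[
W_i=\{\alpha*\beta\mid\alpha\in a_{iL}(A_L),\ \beta\in a_{T-iL}(B)\}.
\]
By Lemmas \ref{upper}(1) and \ref{lower}, each $W_i$ has at least $\kappa^2e^{hT}/m(2D)$ elements. By \eqref{additive}, each lies in $\Gamma(T,4D+3R)$. So by Lemma \ref{upper}(2) and \eqref{N}, there are $i<j$ with $W_i\cap W_j\ne\emptyset$. Write a common element as
\[
\alpha*\beta=\alpha f\beta=\alpha'*\beta',
\]
where $\alpha\in\Gamma(iL,2D)$, $\alpha'=a_{jL}(v_1)$ with $v_1\in A_L$, and $\beta=a_{T-iL}(v_2)$ with $v_2\in B$.

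Let $\sigma$ be the unit speed geodesic from $\sigma(0)=o$ through $\alpha f\beta o$. Below, $O(1)$ denotes a quantity bounded independently of $L$. By \eqref{junction}, there is $s=iL+O(1)$ with $\sigma'(s)\in\alpha K$. By \eqref{junction} for both factorizations and by \eqref{additive}, the points $\sigma(iL)$, $\sigma(jL)$ and $\sigma(T)$ are within $O(1)$ of $\alpha fo$, $\alpha'o$ and $\alpha f\beta o$ respectively. Therefore
\begin{align*}
d(\sigma(t),\gamma_{\tilde v_1}(t))&=O(1),&&0\le t\le jL,\\
d(\sigma(iL+t),\alpha f\gamma_{\tilde v_2}(t))&=O(1),&&0\le t\le T-iL.
\end{align*}
Indeed, each bound holds at both ends of its interval by the definition of $a_n$, and Lemma \ref{radial}(2) extends it to the whole interval.

Now move the earlier junction back to $o$, by setting
\[
z_L=\alpha^{-1}\sigma'(s)\in K,\qquad u_L=\alpha^{-1}\phi^{iL}\tilde v_1\in\widetilde A,\qquad w_L=f\tilde v_2\in\widetilde B .
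\]
Since $[iL-L,iL+L]\subset[0,jL]$ and $L\le T-iL$, we have
\[
\max_{|t|\le L}d(\gamma_{z_L}(t),\gamma_{u_L}(t))=O(1),\qquad
\max_{0\le t\le L}d(\gamma_{z_L}(t),\gamma_{w_L}(t))=O(1).
\]
In particular the three vectors stay in a compact set. Along a sequence $L\to\infty$ they converge to $z\in K$, $u\in\widetilde A$ and $w\in\widetilde B$. The geodesic $\gamma_u$ stays at bounded distance from $\gamma_z$ for all time, and $w$ is asymptotic to $z$. As $z$ is regular, \eqref{rigid} gives $u=\phi^\tau z$ for some $\tau$. So $u$ is regular and asymptotic to $w$.
\end{proof}

\begin{proof}[Proof of Theorem A]
(1) A measure of maximal entropy exists by Corollary \ref{usc}. Almost all ergodic components of such a measure again have maximal entropy. So it suffices to show that any two ergodic measures of maximal entropy $\mu$ and $\nu$ are equal.

Call a vector \emph{generic} for a measure if the forward time average of every continuous function along its orbit equals the integral of that function. By the theorems of Birkhoff and Poincar\'e and by inner regularity, we can choose the compact sets in Proposition \ref{key} so that $A$ consists of recurrent $\mu$-generic vectors and $B$ consists of $\nu$-generic vectors. The resulting $u$ is regular and recurrent, and $w$ is asymptotic to it. By Lemma \ref{converge}, their projections to $SM$ have the same forward time averages. Hence $\mu=\nu$.

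(2) Suppose that $\sing\ne\emptyset$ and $\htop(\phi|_{\sing})=h$. The set $\sing\subset SM$ is compact and invariant. By the variational principle and Corollary \ref{usc}, it carries a measure $\mu$ with $h_\mu(\phi)=h$. Proposition \ref{key}, with $\nu=\mu$ and $A=B=\sing$, then gives a vector which is both regular and singular. This is a contradiction.

If $\sing=\emptyset$, we need only $h>0$. If $h$ were $0$, the Liouville measure and the measure on a closed geodesic would both have maximal entropy, contrary to (1).
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ba} W.~Ballmann, \emph{Axial isometries of manifolds of non-positive curvature}, Math. Ann. 259 (1982), 131--144.

\bibitem{Bo1} R.~Bowen, \emph{Maximizing entropy for a hyperbolic flow}, Math. Systems Theory 7 (1973), 300--303.

\bibitem{Bo2} R.~Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory 8 (1974), 193--202.

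\bibitem{BCFT} K.~Burns, V.~Climenhaga, T.~Fisher and D.~J.~Thompson, \emph{Unique equilibrium states for geodesic flows in nonpositive curvature}, Geom. Funct. Anal. 28 (2018), 1209--1259.

\bibitem{CKP} D.~Chen, L.-Y.~Kao and K.~Park, \emph{Properties of equilibrium states for geodesic flows over manifolds without focal points}, Adv. Math. 380 (2021), 107564.

\bibitem{CKW} V.~Climenhaga, G.~Knieper and K.~War, \emph{Uniqueness of the measure of maximal entropy for geodesic flows on certain manifolds without conjugate points}, Adv. Math. 376 (2021), 107452.

\bibitem{CT} V.~Climenhaga and D.~J.~Thompson, \emph{Unique equilibrium states for flows and homeomorphisms with non-uniform structure}, Adv. Math. 303 (2016), 745--799.

\bibitem{Es} J.-H.~Eschenburg, \emph{Horospheres and the stable part of the geodesic flow}, Math. Z. 153 (1977), 237--251.

\bibitem{GR} K.~Gelfert and R.~Ruggiero, \emph{Geodesic flows modelled by expansive flows}, Proc. Edinb. Math. Soc. 62 (2019), 61--95.

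\bibitem{Kai} V.~A.~Kaimanovich, \emph{Invariant measures of the geodesic flow and measures at infinity on negatively curved manifolds}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 53 (1990), 361--393.

\bibitem{Ka} A.~Katok, \emph{Entropy and closed geodesics}, Ergodic Theory Dynam. Systems 2 (1982), 339--365.

\bibitem{Kn1} G.~Knieper, \emph{The uniqueness of the measure of maximal entropy for geodesic flows on rank $1$ manifolds}, Ann. of Math. 148 (1998), 291--314.

\bibitem{Kn2} G.~Knieper, \emph{Uniqueness of the measure of maximal entropy for geodesic flows on coarse hyperbolic manifolds without conjugate points}, arXiv:2511.03672.

\bibitem{LL} F.~Liu and X.~Liu, \emph{Measures of maximal entropy for geodesic flows on noncompact manifolds of nonpositive curvature}, arXiv:2610.37439.

\bibitem{LW} F.~Liu and F.~Wang, \emph{Entropy-expansiveness of geodesic flows on closed manifolds without conjugate points}, Acta Math. Sin. (Engl. Ser.) 32 (2016), 507--520.

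\bibitem{LWW} F.~Liu, F.~Wang and W.~Wu, \emph{On the Patterson--Sullivan measure for geodesic flows on rank $1$ manifolds without focal points}, Discrete Contin. Dyn. Syst. 40 (2020), 1517--1554; arXiv:1812.04398.

\bibitem{Man} A.~Manning, \emph{Topological entropy for geodesic flows}, Ann. of Math. 110 (1979), 567--573.

\bibitem{Ma} G.~A.~Margulis, \emph{On Some Aspects of the Theory of Anosov Systems}, Springer, 2004.

\bibitem{Os} J.~J.~O'Sullivan, \emph{Riemannian manifolds without focal points}, J. Differential Geom. 11 (1976), 321--333.

\bibitem{Pa} R.~Pavlov, \emph{On non-uniform specification and uniqueness of the equilibrium state in expansive systems}, arXiv:1702.02870.

\bibitem{Ri} R.~Ricks, \emph{The unique measure of maximal entropy for a compact rank one locally CAT(0) space}, arXiv:1906.06311.

\bibitem{Wa} P.~Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics 79, Springer, 1982.

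\bibitem{Wat} J.~Watkins, \emph{The higher rank rigidity theorem for manifolds with no focal points}, Geom. Dedicata 164 (2013), 319--349.

\bibitem{Ya} W.~Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, arXiv:1612.03648.

\end{thebibliography}

\end{document}
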